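\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22.5cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\x}{\times}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title[Critical NLS ground states on products of $\R^N$ and compact graphs]{Existence and classification of $L^2$-critical NLS ground states on products of $\R^N$ and compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the focusing NLS energy at fixed mass on $\R^N\x\cG$, where $\cG$ is a compact metric graph and the exponent $p=2+4/(N+1)$ is $L^2$-critical. For every $N\ge1$ and every $\cG$, ground states exist if and only if the mass is at most the critical mass of the half-space, when $\cG$ has a terminal edge, or at most that of $\R^{N+1}$, when it has none. This settles the cases left open by Soave, Verzini and Villata, including the threshold mass itself. We then show that, if $\cG$ has a terminal edge or a cycle covering, all ground states are solitons of $\R^N$, constant along the graph. On these graphs the dimensional crossover therefore never takes place, whereas on every other graph it does for suitable edge lengths. As a consequence we obtain both optimal constants, and all the extremals, of the critical Gagliardo--Nirenberg inequality on a class of products which includes slabs and flat cylinders.
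\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\ge1$ and a compact connected metric graph $\cG$ of total length $l(\cG)$, and set
\[
n:=N+1,\qquad p:=2+\frac4n .
\]
This paper is concerned with the stationary nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
-\Delta_xu-\pa_y^2u+\omega u=|u|^{p-2}u,\qquad (x,y)\in\R^N\x\cG,
\end{equation}
with Kirchhoff conditions over the vertices. A \emph{ground state of mass $\mu$} is a real valued minimizer for
\[
\cE(\mu,\R^N\x\cG):=\inf\left\{E(u):\ u\in H^1(\R^N\x\cG),\ \|u\|_2^2=\mu\right\},\qquad
E(u):=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p .
\]
It solves \eqref{NLS} for some multiplier $\omega$.

Two Euclidean problems compete here. Functions concentrated near a point see the space $\R^n$, or a half-space, where $p$ is $L^2$-critical. The critical masses of these two domains are $\mu_*:=\|Q\|_{L^2(\R^n)}^2$ and $\mu_*/2$, where $Q\in H^1(\R^n)$ is the positive radial solution of $-\Delta Q+Q=Q^{p-1}$. Functions independent of $y$, called \emph{semi-trivial}, see the space $\R^N$, where $p$ is subcritical. There the minimal energy at mass $\nu$ is attained by a positive radial soliton $Z_\nu$ and, by scaling, it has the form
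\begin{equation}\label{def W}
E(Z_\nu)=-\frac W2\,\nu^3,\qquad W=W(N)>0 .
\end{equation}
We determine for which masses ground states exist, and we compare them with $Z_{\mu/l(\cG)}$.

\subsection*{Relations with earlier work}

\subsubsection*{Products with a graph} The problem was introduced by Soave, Verzini and Villata \cite{SVV}. For subcritical exponents they find ground states of every mass. For the critical exponent, \cite[Theorem 1.1]{SVV} gives existence when $\mu<\mu^*_{\rm ex}$, where $\mu^*_{\rm ex}\in[\mu_*/2,\mu_*]$ is defined by a limit of Gagliardo--Nirenberg constants. This threshold is identified, and shown to be sharp, in two cases. It is $\mu_*/2$ if $\cG$ has a terminal edge (an edge ending at a vertex of degree one), and it is $\mu_*$ if
\begin{equation}\tag{H}
\text{every edge of $\cG$ lies on a cycle.}
\end{equation}
The value of the threshold for the other graphs, such as the dumbbell, is left open there, and so is existence at the threshold, for every graph. Moreover, \cite[Theorem 1.2]{SVV} provides a mass $\mu_2>0$ such that ground states are semi-trivial below $\mu_2$ and, if they exist, depend on $y$ above $\mu_2$. Its positivity comes from a compactness argument, which does not locate $\mu_2$ with respect to $\mu^*_{\rm ex}$.

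\subsubsection*{Products with a manifold} This \emph{dimensional crossover} was discovered by Terracini, Tzvetkov and Visciglia \cite{TTV} on $\R^N\x M$, with $M$ a compact manifold, for subcritical exponents. Pierotti, Verzini and Yu \cite{PVY} treat critical and supercritical exponents. They ask when the crossover occurs within the range of existence, and give examples with $\dim M\ge2$ in which it does. On $\R\x S^1$, the optimal range of \emph{frequencies} for which positive solutions are semi-trivial is known from the rigidity theorem of Dolbeault, Esteban and Loss \cite{DEL}. That theorem does not decide the problem with fixed mass, where $\omega$ is unknown. The recent mass threshold of Luo \cite{Luo} on $\R^N\x S^1$ concerns the different exponent $2+4/N$.

\subsubsection*{Compact domains} Without the factor $\R^N$, the critical existence problem on compact graphs was solved by Dovetta \cite{Dov}, and Theorem \ref{thm existence} below has the same form as his result. The minimality of the constant solution is studied in \cite{CDS}. On compact manifolds, Gagliardo--Nirenberg inequalities with the Euclidean constant and some lower order term are proved in \cite{Bro,CM}.

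\subsection*{Existence and classification of ground states}

Let
\[
\mu_\cG:=\begin{cases}\mu_*/2&\text{if $\cG$ has a terminal edge},\\ \mu_*&\text{otherwise.}\end{cases}
\]
The first result answers both questions left open in \cite[Theorem 1.1]{SVV}.

\begin{thm}\label{thm existence}
Let $N\ge1$, and let $\cG$ be any compact connected metric graph.
\begin{itemize}
\item[($i$)] If $0<\mu\le\mu_\cG$, then $\cE(\mu,\R^N\x\cG)$ is finite and attained. Every minimizing sequence converges in $H^1$, up to a subsequence and to translations in $x$.
\item[($ii$)] If $\mu>\mu_\cG$, then $\cE(\mu,\R^N\x\cG)=-\infty$.
\end{itemize}
\end{thm}

The second result, which is the main one, identifies the ground states.

\begin{thm}\label{thm class}
Let $N\ge1$. Assume either that $0<\mu\le\mu_*/2$, with $\cG$ arbitrary, or that $0<\mu\le\mu_*$ and $\cG$ satisfies {\rm(H)}. Then
\[
\cE(\mu,\R^N\x\cG)=-\frac{W\mu^3}{2\,l(\cG)^2},
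\]
and the ground states of mass $\mu$ are exactly the functions $\pm Z_{\mu/l(\cG)}(x-x_0)$, $x_0\in\R^N$.
\end{thm}

For graphs with a terminal edge or a cycle covering, this is the whole range of existence. On such graphs the second alternative of \cite[Theorem 1.2]{SVV} is thus empty at the critical exponent. Taking for $\cG$ a circle, we also get a negative answer to the question of \cite{PVY} for critical ground states on $\R^N\x S^1$. The result can be restated as a sharp inequality.

\begin{cor}\label{cor GN}
If $\cG$ has a terminal edge or satisfies {\rm(H)}, then
\begin{equation}\label{sharp GN}
\frac2p\|u\|_p^p\le\left(\frac{\|u\|_2^2}{\mu_\cG}\right)^{2/n}\left(\|\nabla u\|_2^2+\frac{W\mu_\cG^2}{l(\cG)^2}\|u\|_2^2\right)\qquad\forall u\in H^1(\R^N\x\cG).
\end{equation}
Equality holds exactly for the multiples of the translates of $Z_{\mu_\cG/l(\cG)}$, so the coefficient of the lower order term is optimal. The factor $\mu_\cG^{-2/n}$ cannot be decreased, however large that coefficient is taken.
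\end{cor}

For instance, if $N=1$ then $p=4$, $W=1/48$, and the extremals are generated by $\operatorname{sech}\big(\mu_\cG x/(4l(\cG))\big)$.

On each of the remaining graphs, the bound $\mu_*/2$ in Theorem \ref{thm class} is the best one valid for all edge lengths.

\begin{proposition}\label{prop bridge}
Assume that $\cG$ has no terminal edge and does not satisfy {\rm(H)}, and let $\mu\in(\mu_*/2,\mu_*]$. Then the lengths of the edges can be chosen so that all ground states of mass $\mu$ depend on $y$.
\end{proposition}

We do not characterize the edge lengths for which this happens.

\subsection*{The tools}

Theorem \ref{thm existence} rests on a partition of unity in the graph variable. Its error term can be kept away from a possible concentration point, so that concentrating sequences cannot have negative limit energy.

Theorem \ref{thm class} is reduced, by the rearrangements of \cite{SVV}, to ground states on a slab which are monotone in $y$. If such a ground state depends on $y$, we obtain two incompatible bounds for $\|\pa_yu\|_2$. The lower bound comes from the sharp Sobolev inequality on the circle of Lieb and Beckner \cite{Lieb,Bec}, combined with Minkowski's inequality as is customary on product spaces. The upper bound comes from extending $u$ to a half-space and multiplying it by a Gaussian. Attaching a tail in order to use a Euclidean inequality is an idea employed in one dimension by Adami, Serra and Tilli \cite{AST}. Here we combine it with the equation, and we choose the width of the Gaussian so that the nonlinear terms drop out in every dimension.

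\subsection*{Plan of the paper and notation}

Section \ref{sec back} collects preliminary facts, and Section \ref{sec ex} proves Theorem \ref{thm existence}. Section \ref{sec slab} treats the slab, and Section \ref{sec graph} contains the remaining proofs.

As in \cite{SVV}, $H^1(\R^N\x\cG)$ consists of the functions which are $H^1$ over each edge and whose traces agree over each vertex. Norms, gradients and the energy $E$ refer to the whole domain of the function, unless otherwise indicated. We often use that $2/p=n/(n+2)$ and $N+3=n+2$.

\section{Background on the Euclidean problems and on rearrangements}\label{sec back}

\subsection{Euclidean inequalities}
Weinstein's inequality \cite{Wei} reads
\begin{equation}\label{Wein}
\frac2p\|v\|_p^p\le\left(\frac{\|v\|_2^2}{\mu_*}\right)^{2/n}\|\nabla v\|_2^2\qquad\forall v\in H^1(\R^n),
\end{equation}
with equality for $Q$. By even reflection, it holds on $\R^n_+:=\R^N\x[0,+\infty)$ with $\mu_*/2$ in place of $\mu_*$. In particular,
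\begin{equation}\label{half}
E(v)\ge0\qquad\text{if }v\in H^1(\R^n_+),\quad \|v\|_2^2\le\mu_*/2 .
\end{equation}

On $\R^N$, the minimizers of $E$ with mass $\nu$ are the translates of $\pm Z_\nu$, see \cite{CL,Kwo}. By \eqref{def W},
\begin{equation}\label{GN add}
\|\nabla z\|_2^2-\frac2p\|z\|_p^p\ge-W\|z\|_2^6\qquad\forall z\in H^1(\R^N).
\end{equation}
The dilation $s^{N/2}z(sx)$ preserves the mass and multiplies the two terms on the left by $s^2$ and $s^{2N/n}$. Optimizing in $s$ gives
\begin{equation}\label{GN mult}
\left(\frac{\|z\|_p^p}{n+2}\right)^n\le W\left(\frac{\|\nabla z\|_2^2}{N}\right)^N\|z\|_2^6,
\qquad\text{and}\qquad
\frac{\|\nabla Z_\nu\|_2^2}{N}=\frac{\|Z_\nu\|_p^p}{n+2}=W\nu^3 .
\end{equation}

The following Gaussian is used throughout:
\begin{equation}\label{gauss}
\gamma(y):=\ee^{-ay^2},\qquad a:=\frac{\pi\ee}{4}=2.1349\ldots,\qquad
\int_0^\infty\gamma=\frac1{\sqrt\ee},\qquad\int_0^\infty ay^2\gamma=\frac1{2\sqrt\ee}.
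\end{equation}
The next lemma is all the quantitative information on $W$ and $\mu_*$ that we need.

\begin{lemma}\label{lem W}
We have $W(\mu_*/2)^2\le\pi\ee/8$ for every $n\ge2$, and $W(\mu_*/2)^2\le\pi^2/12$ for $n=2,3$.
\end{lemma}

\begin{proof}
Let $\nu=\mu_*/2$, and let $f\in H^1(0,+\infty)$ satisfy $\|f\|_2=1\le\|f\|_p$. By \eqref{half} and \eqref{GN mult},
\[
0\le2E\big(Z_\nu(x)f(y)\big)=\nu\|f'\|_2^2+W\nu^3\big(N-n\|f\|_p^p\big)\le\nu\|f'\|_2^2-W\nu^3,
\]
that is, $W\nu^2\le\|f'\|_2^2$.

First take $f=(\sqrt\ee\,\gamma)^{1/2}$. By \eqref{gauss}, $\|f\|_2=1$, $\int f^2\log f^2=0$ and $\|f'\|_2^2=a/2=\pi\ee/8$. Jensen's inequality gives $\|f\|_p^p\ge\exp\big(\frac2n\int f^2\log f^2\big)=1$.

If $n\le3$, take $f=(4/3)^{3/4}\operatorname{sech}^{3/2}(2\pi y/\sqrt{27})$. Since $\int_0^\infty\operatorname{sech}^3=\pi/4$ and $\int_0^\infty\operatorname{sech}^5=3\pi/16$, we find $\|f\|_2=\|f\|_{10/3}=1$ and $\|f'\|_2^2=\pi^2/12$. As $p\ge10/3$, H\"older's inequality gives $\|f\|_p\ge1$.
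\end{proof}

\subsection{Vanishing and rearrangements}
We use the following three results of \cite{SVV}.
\begin{itemize}
\item[(V)] \cite[Proposition 4.4]{SVV}. If $\{u_j\}$ is bounded in $H^1(\R^N\x\cG)$ and $\sup_C\|u_j\|_{L^2(C\x\cG)}\to0$, where $C$ ranges over the unit cubes of $\R^N$, then $\|u_j\|_p\to0$.
\item[(R1)] \cite[Proposition 3.7]{SVV}. Let $0\le u\in H^1(\R^N\x\cG)$, and let $u^{*y}(x,\cdot)$ be the nonincreasing function on $[0,l(\cG)]$ equimeasurable with $u(x,\cdot)$. Then $u^{*y}$ is in $H^1$, it has the same $L^q$ norms as $u$, and $\|\nabla u^{*y}\|_2\le\|\nabla u\|_2$.
\item[(R2)] \cite[Proposition 3.11 and Remark 3.12]{SVV}. If $\cG$ satisfies (H), the same holds for $\widehat u^y$, where $\widehat u^y(x,\cdot)$ is the function on $[-l(\cG)/2,l(\cG)/2]$ which is even, nonincreasing in $|y|$, and equimeasurable with $u(x,\cdot)$.
\end{itemize}

\section{Existence of ground states up to the critical mass}\label{sec ex}

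\subsection{Localization in the graph variable}
Let $F\subset\cG$ be a finite set containing no vertex and at least two points of each edge. Each component $S_i$ of $\cG\setminus F$ is an interval inside an edge, or a star centred at a vertex. For small $\eps>0$, the closed $\eps$-neighbourhood $F_\eps$ of $F$ is a disjoint union of intervals containing no vertex, and each of them joins two different components.

Outside $F_\eps$, let $\chi_i$ be the characteristic function of $S_i$. On an interval $[0,2\eps]$ of $F_\eps$ going from $S_i$ to $S_{i'}$, set $\chi_i=\cos\frac{\pi y}{4\eps}$ and $\chi_{i'}=\sin\frac{\pi y}{4\eps}$, the other functions being zero. The $\chi_i$ are Lipschitz and $\sum_i\chi_i^2=1$. Expanding the squares, we get the classical IMS localization formula
\begin{equation}\label{IMS}
\sum_i\|\nabla(\chi_iu)\|_2^2=\|\nabla u\|_2^2+C_\eps\|u\|_{L^2(\R^N\x F_\eps)}^2,\qquad C_\eps:=\Big(\frac\pi{4\eps}\Big)^2 .
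\end{equation}

\begin{proposition}\label{prop loc}
Let $u\in H^1(\R^N\x\cG)$. Then, for every $i$,
\begin{equation}\label{GN star}
\frac2p\|\chi_iu\|_p^p\le\left(\frac{\|\chi_iu\|_2^2}{\mu_\cG}\right)^{2/n}\|\nabla(\chi_iu)\|_2^2 ,
\end{equation}
and moreover
\begin{equation}\label{GN loc}
\frac2p\|u\|_p^p\le\left(\frac{\|u\|_2^2}{\mu_\cG}\right)^{2/n}\left(\|\nabla u\|_2^2+C_\eps\|u\|_{L^2(\R^N\x F_\eps)}^2\right).
\end{equation}
\end{proposition}

\begin{proof}
After extension by zero, $\chi_iu$ is a function on $D\ge1$ half-spaces glued along their common boundary, with $D=2$ when $S_i$ is an interval inside an edge. If $D=1$, then $\cG$ has a terminal edge, and \eqref{GN star} is the inequality on $\R^n_+$. If $D\ge2$, every pair of half-spaces is a copy of $\R^n$. We apply \eqref{Wein} on each pair, bound the mass of the pair by $\|\chi_iu\|_2^2$, and sum over the pairs. Every half-space is counted $D-1$ times on both sides, and \eqref{GN star} follows because $\mu_\cG\le\mu_*$.

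Next, we use the triangle inequality in $L^{p/2}$ for $u^2=\sum_i(\chi_iu)^2$, then \eqref{GN star}, and then H\"older's inequality. With $K:=\frac p2\mu_\cG^{-2/n}$,
\[
\|u\|_p^2\le K^{\frac2p}\sum_i\big(\|\nabla(\chi_iu)\|_2^2\big)^{\frac n{n+2}}\big(\|\chi_iu\|_2^2\big)^{\frac2{n+2}}
\le K^{\frac2p}\Big(\sum_i\|\nabla(\chi_iu)\|_2^2\Big)^{\frac n{n+2}}\big(\|u\|_2^2\big)^{\frac2{n+2}} .
\]
Raising to the power $p/2$ and using \eqref{IMS}, we obtain \eqref{GN loc}.
\end{proof}

At mass $\mu_\cG$, inequality \eqref{GN loc} bounds the energy from below but does not make it coercive. The next lemma compensates for this.

\begin{lemma}\label{lem bdd}
If $\|u_j\|_2^2=\mu\le\mu_\cG$ and $\limsup_jE(u_j)<0$, then $\{u_j\}$ is bounded in $H^1(\R^N\x\cG)$.
\end{lemma}

\begin{proof}
Suppose that $\|\nabla u_j\|_2\to+\infty$ along a subsequence. Since $\cG$ is compact, we may assume that the probability measures on $\cG$
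\[
\sigma_j(A):=\frac1\mu\int_{\R^N\x A}u_j^2,\qquad\rho_j(A):=\frac1{\|u_j\|_p^p}\int_{\R^N\x A}|u_j|^p
\]
converge weakly to probability measures $\sigma$ and $\rho$. Recall that $\limsup_j\sigma_j(A)\le\sigma(A)$ for closed $A$, and similarly for $\rho$.

\emph{First case: $\sigma$ is a Dirac mass.} Choose $F$ and $\eps$ with $\sigma(F_\eps)=0$. By \eqref{GN loc}, $2E(u_j)\ge-C_\eps\mu\,\sigma_j(F_\eps)\to0$, a contradiction.

\emph{Second case: the support of $\sigma$ contains two distinct points.} Choose $F$ with $\rho(F)=0$ so fine, and $\eps$ so small, that no set $\operatorname{supp}\chi_i$ contains both points. Then there is $\theta<1$ such that $\sigma(\operatorname{supp}\chi_i)<\theta$ for all $i$. Decreasing $\eps$ shrinks the supports, so we can keep $\theta$ fixed and also assume that $\rho(F_\eps)<1-\theta^{2/n}$. For large $j$ we have $\|\nabla u_j\|_2^2\le\frac2p\|u_j\|_p^p$, and hence, by \eqref{GN star} and \eqref{IMS},
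\[
\big(1-\rho_j(F_\eps)\big)\|\nabla u_j\|_2^2\le\frac2p\int_{\R^N\x(\cG\setminus F_\eps)}|u_j|^p\le\frac2p\sum_i\|\chi_iu_j\|_p^p\le\theta^{2/n}\big(\|\nabla u_j\|_2^2+C_\eps\mu\big).
\]
Dividing by $\|\nabla u_j\|_2^2$ and passing to the limit, we get $1-\rho(F_\eps)\le\theta^{2/n}$, again a contradiction.
\end{proof}

\subsection{Compactness of minimizing sequences}
With Lemma \ref{lem bdd} at hand, the usual concentration-compactness scheme applies, as in \cite{TTV,SVV}.

\begin{proof}[Proof of Theorem \ref{thm existence}]
Write $\cE:=\cE(\mu,\R^N\x\cG)$. In the first two steps $\mu\le\mu_\cG$.

\emph{First step: a nonzero weak limit.} By \eqref{GN loc}, and by comparison with $Z_{\mu/l(\cG)}$,
\begin{equation}\label{upper}
-\infty<\cE\le-\frac{W\mu^3}{2\,l(\cG)^2}<0 .
\end{equation}
A minimizing sequence $\{u_j\}$ is therefore bounded, by Lemma \ref{lem bdd}, and $\liminf_j\|u_j\|_p>0$. By (V) and Rellich's theorem, up to a subsequence and to translations in $x$, it converges weakly in $H^1$ and a.e. to some $u\not\equiv0$.

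\emph{Second step: strong convergence.} If $0<\|v\|_2^2\le\mu$ and $s:=\mu/\|v\|_2^2$, then
\[
\cE\le E(\sqrt s\,v)=sE(v)-\frac{s^{p/2}-s}{p}\|v\|_p^p .
\]
Thus $E(v)\ge\cE\|v\|_2^2/\mu$, with strict inequality if $0<\|v\|_2^2<\mu$. Now $\|u_j-u\|_2^2\to\mu-\|u\|_2^2<\mu$, and the Brezis--Lieb lemma \cite{BL} gives
\[
\cE=E(u)+\lim_jE(u_j-u)\ge E(u)+\Big(1-\frac{\|u\|_2^2}\mu\Big)\cE .
\]
Hence $E(u)\le\cE\|u\|_2^2/\mu$, which forces $\|u\|_2^2=\mu$ and $E(u)=\cE$. It follows that $u_j\to u$ in $L^2$, and in $L^p$ by (V). Since $E(u_j-u)\to0$, the convergence holds in $H^1$.

\emph{Third step: the case $\mu>\mu_\cG$.} This is contained in \cite[Theorem 1.1]{SVV}, and we recall the argument for later use. A multiple of $Q$ with mass $\mu$ has negative energy on $\R^n$ if $\mu>\mu_*$, and on $\R^n_+$ if $\mu>\mu_*/2$. By density, the same holds for a smooth function $v$ with bounded support and mass $\mu$. The function $s^{n/2}v(sx,sy)$ has mass $\mu$ and energy $s^2E(v)\to-\infty$ as $s\to+\infty$. For large $s$ it can be placed over any edge in the first case, and over a terminal edge in the second.
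\end{proof}

\section{Dependence on the variable \texorpdfstring{$y$}{y}: the case of a segment}\label{sec slab}

This section is devoted to the following statement.

\begin{proposition}\label{prop slab}
Let $0<\mu\le\mu_*/2$, and let $u\ge0$ be a ground state of mass $\mu$ on $\Omega:=\R^N\x[0,1]$ which is nonincreasing in $y$. Then $\pa_yu\equiv0$.
\end{proposition}

Throughout the section we assume by contradiction that $\pa_yu\not\equiv0$, and we set
\[
t:=\frac{\|\pa_yu\|_2^2}{\pi^2\mu}>0,\qquad\beta:=-\frac{2E(u)}\mu,\qquad b:=W\mu^2,\qquad\Lambda:=\frac{\pi^2}b .
\]
By \eqref{upper} and Lemma \ref{lem W},
\begin{equation}\label{Lambda}
\beta\ge b,\qquad\Lambda\ge\Lambda_0:=\frac{8\pi}\ee>9.24,\qquad\text{and}\qquad\Lambda\ge12\quad\text{if }n\le3 .
\end{equation}

\subsection{Basic identities}
The function $u$ solves \eqref{NLS} with Neumann conditions, and it extends by even reflections to a solution which is periodic in $y$. Since $p$ is Sobolev subcritical, elliptic regularity and the strong maximum principle show that $u$ is bounded and positive. Then $\Delta u=\omega u-u^{p-1}\in H^1$, so that $u\in H^3(\Omega)$. In particular, $y\mapsto u(\cdot,y)$ is $C^1$ with values in $H^1(\R^N)$, and $C^2$ with values in $L^2(\R^N)$. Thus the functions
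\[
m(y):=\frac1\mu\int_{\R^N}u^2\,dx,\qquad\tau(y):=\frac1{(n+2)\mu}\int_{\R^N}u^p\,dx,
\]
\[
X(y):=\frac1\mu\int_{\R^N}|\nabla_xu|^2\,dx,\qquad Y(y):=\frac1\mu\int_{\R^N}(\pa_yu)^2\,dx
\]
are $C^1$ on $[0,1]$. The first two are positive and nonincreasing. Moreover $\int_0^1m=1$, $\int_0^1Y=\pi^2t$ and $Y(1)=0$. We write $\bar\tau:=\int_0^1\tau$.

\begin{lemma}\label{lem id}
We have
\[
\int_0^1X=N\bar\tau,\qquad\bar\tau=\beta+\pi^2t,\qquad\omega=2\bar\tau+\beta,\qquad X(1)+\omega m(1)=2\beta+n\tau(1).
\]
In particular,
\begin{equation}\label{tau low}
\bar\tau\ge b\,(1+\Lambda t).
\end{equation}
\end{lemma}

\begin{proof}
The function $s^{N/2}u(sx,y)$ has mass $\mu$ and energy
\[
\frac\mu2\Big(s^2\int_0^1X+\pi^2t-s^{2N/n}\,n\bar\tau\Big).
\]
This is minimal at $s=1$, where it equals $-\beta\mu/2$, and the first two identities follow. Testing \eqref{NLS} with $u$ gives $N\bar\tau+\pi^2t+\omega=(n+2)\bar\tau$, whence the third one. Finally,
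\[
(X+\omega m-n\tau-Y)'=\frac2\mu\int_{\R^N}\pa_yu\,\big(-\Delta_xu+\omega u-u^{p-1}-\pa_y^2u\big)\,dx=0 .
\]
So $X+\omega m-n\tau-Y$ is equal to its mean, which is $N\bar\tau+\omega-n\bar\tau-\pi^2t=2\beta$. Evaluating at $y=1$ gives the last identity.
\end{proof}

\subsection{A lower bound for the transversal energy}
The sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}, in the dual form on the sphere given in \cite{Bec}, states in dimension one that, for $2<p<+\infty$ and $f\in H^1(S^1)$,
\begin{equation}\label{Beckner}
\|f\|_{L^p(S^1)}^2\le\sum_{j\in\mathbb Z}c_{|j|}\,|\widehat f(j)|^2,\qquad
c_j:=\frac{\Gamma(\frac1p)\,\Gamma(j+1-\frac1p)}{\Gamma(1-\frac1p)\,\Gamma(j+\frac1p)} .
\end{equation}
Here the norm and the Fourier coefficients refer to the uniform probability measure.

\begin{lemma}\label{lem near}
Let $k:=10/3$ if $n\le3$, and $k:=3$ if $n\ge4$. Then
\begin{equation}\label{near}
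\Lambda\le3k+3k^2t+k^3t^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{First step: $c_j^{(n+2)/3}\le1+kj^2$ for every $j\ge0$.} We have $c_0=1$ and, for $j\ge1$,
\[
\log c_j=\sum_{i=0}^{j-1}\psi\Big(\frac{\xi}{2i+1}\Big),\qquad\text{where}\quad\psi(s):=\log\frac{1+s}{1-s},\quad\xi:=\frac2{n+2}.
\]
The function $\psi$ is convex on $[0,1)$ and vanishes at $0$, so $\psi(s)/s$ is increasing. Hence
\[
\kappa_n:=c_1^{(n+2)/3}=\Big(1+\frac4n\Big)^{(n+2)/3}=\exp\Big(\frac{2\psi(\xi)}{3\xi}\Big)
\]
decreases with $n$. Since $\kappa_2=3^{4/3}<13/3$ and $\kappa_4=4$, we have $\kappa_n\le1+k<\ee^2$. The same monotonicity, together with $\frac1{2i+1}\le\frac12\log\frac{i+1}i$ for $i\ge1$, gives $\log c_j\le(1+\frac12\log j)\log c_1$. Therefore
\[
c_j^{(n+2)/3}\le\kappa_n^{1+\frac12\log j}\le(1+k)j\le1+kj^2\qquad\forall j\ge1 .
\]

\emph{Second step: conclusion.} Expand $u=u_0(x)+\sum_{j\ge1}u_j(x)\sqrt2\cos(j\pi y)$. Applying \eqref{Beckner} to the even periodic extension of $u(x,\cdot)$, we get $\|u(x,\cdot)\|_{L^p(0,1)}^2\le\sum_{j\ge0}c_ju_j(x)^2$. We take the $L^{p/2}(\R^N)$ norm, and we use the triangle inequality, \eqref{GN mult} and H\"older's inequality. With $A:=(n+2)^nN^{-N}W$,
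\[
\begin{split}
\|u\|_p^2\le\sum_jc_j\|u_j\|_p^2&\le A^{\frac1{n+2}}\sum_jc_j\big(\|\nabla u_j\|_2^2\big)^{\frac N{n+2}}\big(\|u_j\|_2^2\big)^{\frac3{n+2}}\\
&\le A^{\frac1{n+2}}\big(\|\nabla_xu\|_2^2\big)^{\frac N{n+2}}\Big(\sum_jc_j^{\frac{n+2}3}\|u_j\|_2^2\Big)^{\frac3{n+2}} .
\end{split}
\]
By the first step, the last sum is at most $\mu(1+kt)$. We raise to the power $n+2$ and insert $\|u\|_p^p=(n+2)\mu\bar\tau$ and $\|\nabla_xu\|_2^2=N\mu\bar\tau$. This yields $(\mu\bar\tau)^n\le W(\mu\bar\tau)^N\mu^3(1+kt)^3$, that is, $\bar\tau\le b(1+kt)^3$. By \eqref{tau low} we have $1+\Lambda t\le(1+kt)^3$, and \eqref{near} follows since $t>0$.
\end{proof}

\subsection{Comparison with the half-space}
We measure the oscillation of $m$ by
\[
L:=\int_0^1y\,\gamma(y)\,|m'(y)|\,dy,
\]
where $\gamma$ is the Gaussian in \eqref{gauss}.

\begin{lemma}\label{lem far}
We have
\[
L\le\frac2{\sqrt\ee}\;\frac{\Lambda-17/2}{\Lambda+\Lambda_0}.
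\]
\end{lemma}

\begin{proof}
Extend $u$ to $\R^n_+$ by $u(x,y):=u(x,1)$ for $y>1$. Accordingly, $m$ and $\tau$ are constant on $[1,+\infty)$. Let
\[
J:=\int_0^\infty\gamma m,\qquad\delta:=\int_1^\infty\gamma,\qquad\chi:=\sqrt{\gamma/J},\qquad v(x,y):=\chi(y)u(x,y).
\]
Then $v\in H^1(\R^n_+)$ has mass $\mu$, and $E(v)\ge0$ by \eqref{half}.

\emph{First step: the energy of $v$.} Testing \eqref{NLS} on $\Omega$ with $\chi^2u$, we find
\[
\frac1\mu\int_\Omega\big(|\nabla v|^2+\omega v^2\big)=\int_0^1\big((\chi')^2m+(n+2)\chi^2\tau\big).
\]
By the last identity of Lemma \ref{lem id},
\[
\frac1\mu\int_{\R^n_+\setminus\Omega}\big(|\nabla v|^2+\omega v^2\big)=\int_1^\infty\big((\chi')^2m+(2\beta+n\tau)\chi^2\big).
\]
Moreover $\frac2{p\mu}\|v\|_p^p=n\int_0^\infty\chi^p\tau$. Since $\tau>0$, it follows that
\begin{equation}\label{energy v}
2\bar\tau+\beta=\omega\le\omega+\frac{2E(v)}\mu\le\int_0^\infty(\chi')^2m+\int_0^\infty\tau\big((n+2)\chi^2-n\chi^p\big)+\frac{2\beta\delta}J .
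\end{equation}

\emph{Second step: elimination of $\tau$.} Let $\Phi(z):=z(1-\log z)$, so that $\Phi\le1$ on $(0,+\infty)$. From $z^{2/n}\ge1+\frac2n\log z$ we get $(n+2)\chi^2-n\chi^p\le2\Phi(\chi^2)$. By \eqref{gauss}, whatever the value of $J$,
\[
\int_0^\infty\Phi(\chi^2)=\frac1{J\sqrt\ee}\Big(\frac32+\log J\Big)=\Phi\Big(\frac1{J\sqrt\ee}\Big)\le1 .
\]
This is the reason for the choice of $a$. As $\tau\ge\tau(1)>0$, we deduce that
\[
\int_0^\infty\tau\,\Phi(\chi^2)=\int_0^1\big(\tau-\tau(1)\big)\Phi(\chi^2)+\tau(1)\int_0^\infty\Phi(\chi^2)\le\bar\tau .
\]
So the second integral in \eqref{energy v} is at most $2\bar\tau$. As for the first one, we have $J(\chi')^2=a^2y^2\gamma=\frac a2\big(\gamma-(y\gamma)'\big)$. Since $m'\le0$, an integration by parts gives $J\int_0^\infty(\chi')^2m=\frac a2(J-L)$. Hence \eqref{energy v} implies
\begin{equation}\label{JL}
\beta\,(J-2\delta)\le\frac a2\,(J-L).
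\end{equation}

\emph{Third step: bounds for $\delta$ and $J$.} We use the Gaussian tail bound
\[
\int_z^\infty\ee^{-s^2/2}\,ds\le\frac{z^2+2}{z(z^2+3)}\,\ee^{-z^2/2}\qquad(z>0),
\]
which is checked by differentiation. With $z^2=2a$, it gives
\begin{equation}\label{delta}
\sqrt\ee\,\delta\le\frac{\ee^{1/2-a}}{2a}\cdot\frac{2a+2}{2a+3}=0.0393\ldots<0.04 .
\end{equation}
It also gives $2\delta<\ee^{-a}\le\int_0^1\gamma m\le J$.

Next, from $m(y)=m(1)+\int_y^1|m'|$ on $[0,1]$ and Fubini's theorem we obtain
\[
1=m(1)+\int_0^1y\,|m'(y)|\,dy,\qquad J=\frac{m(1)}{\sqrt\ee}+\int_0^1\Big(\int_0^y\gamma\Big)|m'(y)|\,dy .
\]
Since $(\frac12+z)\ee^{-z}\le\ee^{-1/2}$ for all $z\ge0$,
\[
\int_0^y\gamma-\frac{y\gamma(y)}2=\int_0^y\Big(\frac12+as^2\Big)\ee^{-as^2}ds\le\frac y{\sqrt\ee}.
\]
Combining these relations, we find
\begin{equation}\label{J}
J\le\frac1{\sqrt\ee}+\frac L2 .
\end{equation}

\emph{Fourth step: conclusion.} Let $\eta:=2b/a=\Lambda_0/\Lambda\in(0,1]$. As $J>2\delta$, we may replace $\beta$ by $b$ in \eqref{JL}. Together with \eqref{delta} and \eqref{J}, this gives
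\[
L\le(1-\eta)J+2\eta\delta\le\frac{1-0.92\,\eta}{\sqrt\ee}+\frac{1-\eta}2L .
\]
Therefore
\[
L\le\frac2{\sqrt\ee}\,\frac{1-0.92\,\eta}{1+\eta}=\frac2{\sqrt\ee}\,\frac{\Lambda-0.92\,\Lambda_0}{\Lambda+\Lambda_0},
\]
and $0.92\,\Lambda_0>0.92\cdot9.24>17/2$.
\end{proof}

\subsection{An upper bound for the transversal energy}
We now show that $L$ controls $t$.

\begin{lemma}\label{lem link}
Let $\lambda:=2\pi L/\sqrt3$. Then $(\Lambda-4-\lambda^2)\sqrt t\le2\lambda$.
\end{lemma}

\begin{proof}
\emph{First step: a lower bound for $\int m^3$.} Applied to $u(\cdot,y)$, inequality \eqref{GN add} reads $X-n\tau\ge-bm^3$. Integrating, and using Lemma \ref{lem id}, we get $\bar\tau\le b\int_0^1m^3$. By \eqref{tau low},
\begin{equation}\label{m3}
1+\Lambda t\le\int_0^1m^3 .
\end{equation}

\emph{Second step: from $\int m^3$ to $\int m^2$.} The Cauchy--Schwarz inequality gives $(m')^2\le4mY$, so that
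\begin{equation}\label{fisher}
\int_0^1\frac{(m')^2}m\le4\pi^2t .
\end{equation}
We pass to the mass variable $s(y):=\int_0^ym$, which is a diffeomorphism of $[0,1]$, and we define $M$ by $M(s(y))=m(y)$. Then
\[
\int_0^1M\,ds=\int_0^1m^2\,dy,\qquad\int_0^1M^2\,ds=\int_0^1m^3\,dy,\qquad\int_0^1(M')^2\,ds=\int_0^1\frac{(m')^2}m\,dy .
\]
The Poincar\'e--Wirtinger inequality for $M$, with its optimal constant $\pi^{-2}$, yields
\begin{equation}\label{m2}
\int_0^1m^3\le\Big(\int_0^1m^2\Big)^2+4t .
\end{equation}

\emph{Third step: from $\int m^2$ to $L$.} Let $\zeta(y):=s(y)-y$. Then $\zeta(0)=\zeta(1)=0$, $\zeta'=m-1$ and $-\zeta''=|m'|$. In particular, $\int_0^1m\zeta^2=\int_0^1(1+\zeta')\zeta^2=\int_0^1\zeta^2$. By \eqref{fisher},
\[
\int_0^1m^2-1=\int_0^1m\zeta'=\int_0^1|m'|\zeta\le2\pi\sqrt t\,\Big(\int_0^1m\zeta^2\Big)^{1/2}=2\pi\sqrt t\,\|\zeta\|_2 .
\]
Now $\zeta(y)=\int_0^1\big(\min\{y,r\}-yr\big)|m'(r)|\,dr$. As a function of $y$, the kernel is a tent of height $r(1-r)$, whose $L^2$ norm is $r(1-r)/\sqrt3$. Hence
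\[
\|\zeta\|_2\le\frac1{\sqrt3}\int_0^1r(1-r)|m'(r)|\,dr\le\frac L{\sqrt3},
\]
provided that $1-r\le\gamma(r)$ on $(0,1)$. To check this, let $\phi(r):=-\log(1-r)-ar^2$, and note that $a<20/9$. For $r\le2/3$, the Taylor series of the logarithm gives
\[
\phi(r)\ge r^2\Big(\frac1r+\frac12+\frac r3-a\Big)\ge r^2\Big(\frac{20}9-a\Big)>0 .
\]
For $r\ge2/3$ we have $(1-r)\phi'(r)=1-2ar(1-r)\ge1-4a/9>0$, so $\phi$ stays positive.

We have thus shown that $\int_0^1m^2\le1+\lambda\sqrt t$. By \eqref{m3} and \eqref{m2}, $1+\Lambda t\le(1+\lambda\sqrt t)^2+4t$, and it remains to expand the square and divide by $\sqrt t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop slab}]
Let $d:=\Lambda-17/2$. By \eqref{Lambda}, $d>0.74$, and $d\ge7/2$ if $n\le3$.

\emph{First step: an explicit bound for $t$.} Since $4\pi/\sqrt{3\ee}<4.41$ and $4.41\cdot18<4.5\cdot17.7$, Lemma \ref{lem far} gives
\[
\lambda\le\frac{4.41\,d}{d+17.7}\le\frac{9d}{2(d+18)} .
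\]
As $(d+\frac92)(d+18)\ge\frac{81}4d$, it follows that $\lambda^2\le(d+\frac92)\frac d{d+18}$. Thus
\[
\Lambda-4-\lambda^2=d+\frac92-\lambda^2\ge\frac{9(2d+9)}{d+18},
\]
and Lemma \ref{lem link} implies
\begin{equation}\label{t up}
\sqrt t\le\frac d{2d+9},\qquad\text{whence}\qquad t\le\frac14\quad\text{and}\quad t\le\frac d{72}.
\end{equation}

\emph{Second step: the case $n\ge4$.} Inequality \eqref{near} reads
\[
d\le\frac12+27\,t(1+t).
\]
By \eqref{t up}, the right hand side is at most $\frac12+\frac{15}{32}d$, so that $d<1$. The first inequality in \eqref{t up} then gives $t<1/121$. Therefore $d<\frac12+27\cdot122/121^2<0.73$, a contradiction.

\emph{Third step: the cases $n=2,3$.} Inequality \eqref{near} reads
\[
d\le\frac32+\frac{100}3t+\frac{1000}{27}t^2 .
\]
By \eqref{t up}, the right hand side is at most $\frac32+43t\le\frac32+\frac35d$, so that $d\le15/4$. The first inequality in \eqref{t up} then gives $t\le(5/22)^2<0.052$. Therefore $d<1.5+1.74+0.11<7/2$, a contradiction.
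\end{proof}

\section{Dependence on the variable \texorpdfstring{$y$}{y}: general graphs}\label{sec graph}

The passage from a segment to a graph follows the rearrangement argument of \cite[Section 5]{SVV}.

\begin{proof}[Proof of Theorem \ref{thm class}]
\emph{First step: segments.} Let $h>0$ and $0<\nu\le\mu_*/2$. The scaling $w\mapsto h^{n/2}w(hx,hy)$ preserves the mass and multiplies the energy by $h^2$, so Proposition \ref{prop slab} holds on $\R^N\x[0,h]$. By Theorem \ref{thm existence} there is a ground state $w$ of mass $\nu$ on this slab. By (R1), $|w|^{*y}$ is also a ground state, and by Proposition \ref{prop slab} it is independent of $y$. Hence, by \eqref{GN add} and \eqref{upper},
\begin{equation}\label{level slab}
\cE(\nu,\R^N\x[0,h])=-\frac{W\nu^3}{2h^2}.
\end{equation}

\emph{Second step: arbitrary graphs.} Ground states of mass $\mu$ on $\R^N\x\cG$ exist by Theorem \ref{thm existence}. Let $u$ be any of them. If $\mu\le\mu_*/2$, we set $h:=l(\cG)$, $\nu:=\mu$ and $w:=|u|^{*y}$. Otherwise $\cG$ satisfies (H); we then set $h:=l(\cG)/2$ and $\nu:=\mu/2$, and we let $w$ be the restriction of $\widehat{|u|}^y$ to $\R^N\x[0,h]$.

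In both cases $w$ is nonnegative and nonincreasing in $y$, it has mass $\nu\le\mu_*/2$, and $\nu/h=\mu/l(\cG)$. By (R1) or (R2), and by \eqref{upper},
\[
E(w)\le\frac\nu\mu E(u)\le-\frac\nu\mu\cdot\frac{W\mu^3}{2\,l(\cG)^2}=-\frac{W\nu^3}{2h^2}.
\]
In view of \eqref{level slab}, both inequalities are equalities. This gives the value of $\cE(\mu,\R^N\x\cG)$. It also shows that $w$ is a ground state, which is independent of $y$ by Proposition \ref{prop slab}.

For a.e. $x$, the function $u(x,\cdot)$ is continuous on $\cG$, and by equimeasurability its modulus is constant. Since $\cG$ is connected, $u(x,\cdot)$ is constant. Thus $u(x,y)=z(x)$, where $z$ minimizes $E$ on $\R^N$ at mass $\mu/l(\cG)$, and so $z$ is a translate of $\pm Z_{\mu/l(\cG)}$. Conversely, all these functions have the minimal energy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor GN}]
By homogeneity we may assume that $\|u\|_2^2=\mu_\cG$. Then \eqref{sharp GN} becomes $2E(u)\ge-W\mu_\cG^3/l(\cG)^2$, and both the inequality and its equality cases are given by Theorem \ref{thm class}. An inequality with a smaller leading factor would bound $E$ from below at some mass $\mu>\mu_\cG$, contradicting Theorem \ref{thm existence}($ii$).
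\end{proof}

\begin{proof}[Proof of Proposition \ref{prop bridge}]
Since (H) fails, some edge $[0,h]$ lies on no cycle. Removing its interior splits $\cG$ into a graph $\cG_0$, attached at $0$, and a graph $\cG_1$, attached at $h$. As $\mu>\mu_*/2$, the third step in the proof of Theorem \ref{thm existence} provides a smooth function $v$ with compact support in $\R^N\x[0,h)$, with mass $\mu$, and with
\[
E(v)<-\frac{W\mu^3}{2h^2}.
\]
Multiply all the edge lengths of $\cG_0$ by $\eps$, and extend $v$ by $v(x,0)$ over $\cG_0$ and by zero over $\cG_1$. The three integrals $\|v\|_2^2$, $\|\nabla v\|_2^2$ and $\|v\|_p^p$ change by $O(\eps)$. For small $\eps$, the strict inequality therefore persists after the mass is normalized to $\mu$.

On the other hand, the new graph has total length at least $h$. By \eqref{GN add}, every semi-trivial function of mass $\mu$ has energy at least $-W\mu^3/(2h^2)$. Hence the ground states, which exist by Theorem \ref{thm existence}, all depend on $y$.
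\end{proof}

\end{document}
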